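\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{propA}{Proposition A}
\newtheorem*{thmB}{Theorem B}

\begin{document}
\title{A short proof of the Musson--Rueda theorem on\\ invariant differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a torus $G$ act diagonally on $Y=k^r\times(k^\times)^s$, where
the field $k$ is algebraically closed of characteristic zero. Musson
and Rueda determined when $\cD(Y)^G$ has enough simple finite
dimensional modules. We give a short, self-contained proof of their
theorem. Their condition is necessary because, in the Weyl algebra,
$Q^cP^c$ and $P^cQ^c$ are coprime polynomials in $QP$. It is
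sufficient because a linear equation with positive coefficients has
finitely many solutions in nonnegative integers.
\end{abstract}

\section{Introduction}\label{intro}

Fix an algebraically closed field $k$ of characteristic zero, and
write $\cO(X)$ and $\cD(X)$ for the regular functions and the
differential operators on a variety $X$. Modules over rings of
invariant differential operators are the subject of \cite{BLPW},
\cite{MR}, \cite{MV}, \cite{MW}, \cite{Sch}, among others. This note
concerns the ring $\cD(Y)^G$, where $Y$ is the product of $V=k^r$ and
$W=(k^\times)^s$, and a torus $G$ scales each coordinate of $Y$ by a
character.

An algebra has {\em enough simple finite dimensional modules} if each
of its nonzero elements acts nontrivially on some such module. The
two results below are due to Musson and Rueda \cite{MR}, whose
lettering we keep.

\begin{propA}
Unless the action of $G$ on $W$ is transitive, every finite
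dimensional $\cD(Y)^G$-module is zero.
\end{propA}

All points of $W$ have the same stabilizer in $G$. Call it $H$, and
let the torus $H^o$ be its identity component. The main theorem of
\cite{MR} reads as follows.

\begin{thmB}
If the action of $G$ on $W$ is transitive, then each of the four
conditions below implies the others.
\begin{enumerate}
\item $V^{H^o}=0$.
\item There are enough simple finite dimensional
$\cD(V)^{H^o}$-modules.
\item Some nonzero $\cD(Y)^G$-module is finite dimensional.
\item There are enough simple finite dimensional $\cD(Y)^G$-modules.
\end{enumerate}
\end{thmB}

Our purpose is to prove both results with less machinery. The proof
in \cite{MR}, which is the only one of Theorem B that we know of,
starts by putting the matrix of weights into a block normal form. To
get (3)$\implies$(1), it constructs an embedding
$\cD(V)^H\to\cD(Y)^G$, finds in $\cD(V)^H$ the fixed ring of the
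first Weyl algebra under a finite group, and quotes from \cite{Alev}
that this fixed ring is simple. Proposition A is obtained there from
a second embedding of such a ring, or alternatively from \cite{MV}.
We replace all of this by Lemma~\ref{none}, a computation with three
elements of $\cD(Y)^G$ that settles both statements. Its use of
coprime polynomials is a familiar device in the theory of generalized
Weyl algebras \cite{Ba}.

For (1)$\implies$(4) the modules we use are those of \cite{MR}. The
idea of finding them by a partial Fourier transform, with signs given
by a generic one-parameter subgroup, also belongs to that paper. What
we simplify is the verification. In \cite{MR} finite dimensionality
passes through the normal form and a description, by separation of
convex cones, of the actions with $\cO(Y)^G=k$. Simplicity is checked
with explicit operators adapted to a $\bbZ^{r+s}$-grading. Here the
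first property is read off from one equation, and the second comes
from taking homogeneous components, as is standard for graded rings
\cite{NV}. We make no use of the polyhedral descriptions of these
modules found in \cite{BLPW}, \cite{MV}, \cite{R}.

The note is arranged as follows. Section~\ref{notation} recalls the
textbook facts that we need. Two lemmas are proved in
Section~\ref{lemmas}, and Proposition A and Theorem B are deduced in
Section~\ref{main}. Section~\ref{more} is a complement and is not
part of the proof. It shows that (3) and (4) remain equivalent for a
torus acting on any smooth irreducible affine variety.

\section{Notation}\label{notation}

\subsection{Weights}
Put $n=r+s$ and let $Q_1,\ldots,Q_n$ be the coordinates on $Y$. The
torus $G$ scales the $i$th coordinate by a character $\eta_i$. It
acts on functions by $(gf)(y)=f(gy)$, so that $Q_i$ has weight
$\eta_i$. Weights are written additively. The action need not be
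faithful, and $r$ or $s$ may be zero.

By a {\em monomial on $W$} we mean a product of integer powers of
$Q_{r+1},\ldots,Q_n$, that is, a character of the torus $W$. The
group $G$ acts on $W$ by translation through the homomorphism
\[
\pi=(\eta_{r+1},\ldots,\eta_n):G\longrightarrow W .
\]
Thus $H=\ker\pi$, a monomial $w$ on $W$ has weight $w\circ\pi$, and
transitivity means that $\pi$ is onto. We use three basic facts about
tori, for which see \cite[\S 8]{Bo}.
\begin{enumerate}
\item[(T1)] If $\pi$ is not onto, then the torus $W/\pi(G)$ has a
nontrivial character. So some monomial $w\neq1$ on $W$ is
$G$-invariant.
\item[(T2)] If $\pi$ is onto, then $W\cong G/H$. So each character of
$G$ that is trivial on $H$ is the weight of exactly one monomial on
$W$.
\item[(T3)] The one-parameter subgroups and the characters of a torus
form dual lattices. We write $\langle\ ,\ \rangle$ for the pairing.
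\end{enumerate}

\subsection{Differential operators}
The operator $P_i=\partial/\partial Q_i$ has weight $-\eta_i$. We
have $\cD(Y)=\cD(V)\otimes\cD(W)$, where $\cD(V)$ is the Weyl algebra
on the $Q_i,P_i$ with $i\leq r$, and $\cD(W)$ is generated by the
$Q_i^{\pm1},P_i$ with $i>r$. The weight spaces $\cD(Y)_\chi$ grade
the ring $\cD(Y)$, and $\cD(Y)_0=\cD(Y)^G$. The weight spaces
$\cO(Y)_\chi$ make $\cO(Y)$ a graded $\cD(Y)$-module, which is
faithful by the definition of $\cD(Y)$.

Set $\Pi_i=Q_iP_i$. Applying both sides to monomials shows that, for
$c\geq1$,
\begin{equation}\label{coprime}
Q_i^cP_i^c=\Pi_i(\Pi_i-1)\cdots(\Pi_i-c+1),\qquad
P_i^cQ_i^c=(\Pi_i+1)\cdots(\Pi_i+c).
\end{equation}

\section{Invariant monomials and weight spaces}\label{lemmas}

Transitivity is not assumed in this section.

\begin{lem}\label{none}
Suppose that $x=Q_i^cw$ is $G$-invariant, where $1\leq i\leq n$,
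$c\geq1$, and $w$ is a monomial on $W$ not involving $Q_i$. Then
every finite dimensional $\cD(Y)^G$-module $M$ is zero.
\end{lem}
\begin{proof}
The operator $\Pi_i$ is invariant, and $\operatorname{ad}\Pi_i$ has
finitely many eigenvalues on $\operatorname{End}_kM$. Replacing $x$
by a power, we may assume that $c$ is not one of them. Since
$[\Pi_i,x]=cx$, it follows that $x$ annihilates $M$. Now
$y=P_i^cw^{-1}$ is also invariant, so $M$ is annihilated by
$xy=Q_i^cP_i^c$ and by $yx=P_i^cQ_i^c$. By \eqref{coprime} these are
coprime polynomials in $\Pi_i$. Hence $M=0$.
\end{proof}

\begin{lem}\label{simple}
Each nonzero weight space $\cO(Y)_\chi$ is a simple
$\cD(Y)^G$-module.
\end{lem}
\begin{proof}
Let $0\neq f\in\cO(Y)_\chi$. Clearing denominators and then
differentiating turns $f$ into a nonzero constant, so
$\cD(Y)f=\cO(Y)$. Taking components of weight $\chi$ gives
$\cD(Y)^Gf=\cO(Y)_\chi$.
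\end{proof}

\section{Main results}\label{main}

\subsection{Proof of Proposition A}
If the action on $W$ is not transitive, (T1) gives an invariant
monomial on $W$ other than $1$. It or its inverse contains some $Q_i$
with a positive exponent, so Lemma~\ref{none} applies. \qed

\subsection{Proof of Theorem B}
Since the action is diagonal, (1) says that none of
$\eta_1,\ldots,\eta_r$ is trivial on $H^o$.

\medskip
(3)$\implies$(1) Suppose that $\eta_i$ is trivial on $H^o$ for some
$i\leq r$, and let $c=[H:H^o]$. Then $-c\eta_i$ is trivial on $H$, so
by (T2) it is the weight of a monomial $w$ on $W$. Thus $Q_i^cw$ is
invariant, and (3) fails by Lemma~\ref{none}.

\medskip
(1)$\implies$(4) A lattice is not covered by the kernels of finitely
many nonzero linear forms. So by (T3) there is a one-parameter
subgroup $\beta$ of $H^o$ with $b_i=\langle\beta,\eta_i\rangle\neq0$
for all $i\leq r$. We may assume that all $b_i>0$. Indeed, for
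$i\leq r$ consider the automorphism of $\cD(Y)$ that sends
$(Q_i,P_i)$ to $(-P_i,Q_i)$ and fixes the other generators. It
carries $\cD(Y)^G$ onto the invariant ring of the action with
$-\eta_i$ in place of $\eta_i$, and this new action has the same
$\pi$ and $H$.

The space $\cO(Y)_\chi$ is spanned by the products
$Q_1^{a_1}\cdots Q_r^{a_r}w$ of weight $\chi$, where all $a_i\geq0$
and $w$ is a monomial on $W$. Since $\beta$ fixes $w$, such a product
satisfies
\[
b_1a_1+\cdots+b_ra_r=\langle\beta,\chi\rangle .
\]
This leaves finitely many choices for $(a_1,\ldots,a_r)$. Each choice
determines the weight of $w$, and hence $w$ itself by (T2). So
$\cO(Y)_\chi$ is finite dimensional. By Lemma~\ref{simple} the
faithful $\cD(Y)^G$-module $\cO(Y)$ is therefore a direct sum of
simple finite dimensional modules, which gives (4).

\medskip
(4)$\implies$(3) This holds because $\cD(Y)^G\neq0$.

\medskip
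(1)$\iff$(2) Apply the equivalence of (1) and (4) to the torus $H^o$
acting on $V$. Here $s=0$, so $W$ is a point and its stabilizer is
$H^o$. \qed

\medskip
The application to reductive groups, \cite[Theorem D]{MR}, follows as
it does there. Let $G$ be a maximal torus of a reductive group
$K\subseteq GL(V)$, and suppose that $V^G=0$. By Theorem B with
$s=0$, every nonzero element of $\cD(V)^K\subseteq\cD(V)^G$ acts
nontrivially on a finite dimensional module.

\section{More on conditions (3) and (4)}\label{more}

The argument of Lemma~\ref{simple} also leads from (3) to (4)
directly, without coordinates. For this we quote the standard fact
that $\cD(X)$ is a simple Noetherian ring when $X$ is a smooth
irreducible affine variety \cite[Chapter 15]{McR}. The finiteness
step below is Hilbert's classical argument for modules of covariants.

\begin{prop}
Let a torus $G$ act on a smooth irreducible affine variety $X$. If
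$\cD(X)^G$ has one nonzero finite dimensional module, then it has
enough simple finite dimensional modules.
\end{prop}
\begin{proof}
Grade $D=\cD(X)$ by weights, so that $D_0=\cD(X)^G$. By hypothesis
$D_0$ has a proper left ideal $\fm$ of finite codimension. The graded
left ideal $D\fm$ is proper, since its component of weight zero is
$\fm$. Choose $J\supseteq D\fm$ maximal among proper graded left
ideals, and put $M=D/J$. This module is faithful because $D$ is
simple. Any nonzero $v\in M_\chi$ satisfies $Dv=M$, and hence
$D_0v=M_\chi$. So each nonzero $M_\chi$ is a simple $D_0$-module.

It remains to bound $\dim M_\chi$. The right ideal $D_\chi D$ is
generated by finitely many elements $d_1,\ldots,d_t$ of $D_\chi$.
Taking components of weight $\chi$ gives $D_\chi=\sum_jd_jD_0$.
Therefore
\[
\dim M_\chi\leq\dim(D_\chi/D_\chi\fm)\leq t\dim(D_0/\fm)<\infty .
\qedhere
\]
\end{proof}

\end{document}
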